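\documentclass[amsmath,amssymb]{revtex4}

\begin{document}
\title{Maximal speed of the response of quantum states to the change of the boundary condition, and a scheme for reaching it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How soon can a distant detector notice that the boundary condition of a quantum particle has changed? It has been argued that this speed cannot be derived from the wave equation. Here we derive its maximal value, allowing arbitrary boundary changes, initial states and detectors. For a Schr\"odinger particle with root-mean-square speed $v_{\rm rms}$, a change $D$ in a detection probability travels no faster than $v_{\rm rms}/\sin(\frac12\arcsin D)$. This holds exactly for $D\le2\sqrt2/3\approx0.94$. For larger $D$ it holds within $1.2\%$, and becomes exact in the short-wavelength limit. For a classical particle the limit is only $v_{\rm rms}/\sqrt D$. We obtain corresponding laws for beams and for the Dirac equation. We also propose a single-particle interferometer which approaches the bound at every $D$, so that the law cannot be improved.
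\end{abstract}

\maketitle

\section{Introduction}

A quantum particle can be spread over a large region, and its behavior in one place can depend on a wall in another. It is therefore natural to ask how long a change of the wall takes to be felt. He \cite{He} proposed to measure the speed $v$ of this response with a double slit and two rotating wheels. That work argued that $v$ cannot be calculated without choosing an interpretation of quantum mechanics. It allowed any value between the speed $v_0$ of the particle and the speed of light $c$, and suggested that $v\ne v_0$ would point to pilot waves or a similar mechanism.

Here we consider the following problem. Among all changes of the boundary condition, all initial states and all detectors, what is the largest speed at which a response of a given size can travel, if the kinetic energy of the particle is limited?

This differs from the problems solved in the literature. Particular shutters can be treated exactly \cite{Mosh,BZ}. Responses faster than the group velocity were reported for a perturbed barrier \cite{BH}, and instantaneous ones for a moving wall \cite{MMW}. These examples do not determine the optimum. Maximal velocity estimates \cite{APSS} give rapidly decaying tails outside a cone, but need an energy cutoff and conditions on the potential, which arbitrary moving boundaries do not respect. Bounds in terms of the kinetic energy or the probability current \cite{Ham,OYL,VKS} limit the transport of probability. A response is a different quantity, since it can be carried by a phase and read out against amplitude that is already at the detector. Quantum gains in speed are known for other single-particle tasks \cite{DD,TLN}.

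The closest result is that of Van Himbeeck \textit{et al.} \cite{VH}. Their analysis shows that two messages with non-vacuum weight at most $q\le1/2$ can change a probability by at most $2\sqrt{q(1-q)}$, and it also separates quantum from classical messages. The same function will appear below. However, their setting is a single one-way message, with no distance or time. In ours the amplitude can move back and forth at any velocity and interfere anywhere on the way, and no bound on the weight of a message is given.

We will show that the wave equation nevertheless fixes a sharp law for the speed. The method of weighted continuity equations is familiar from optimal transport \cite{BB} and from Refs.~\cite{APSS,Ham,VKS}. The new step is to form two superpositions of the alternative wavefunctions whose densities join into one conserved distribution, whatever the boundary does. We then give a scheme that reaches the limit, and find what quantum mechanics predicts for the experiment of Ref.~\cite{He}.

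\section{Meaning and limit of the speed}

Let us begin with a Gedanken experiment. The boundary lies in the region $A=\{z\le0\}$, and the detector lies in $S=\{z\ge L\}$. We call $0<z<L$ the gap. At $t=0$ one of two ways of operating the boundary is chosen, and a common initial state evolves into $\psi_0(t)$ or $\psi_1(t)$. Each $\psi_j(z,t)$ is a vector in a Hilbert space describing the transverse coordinates, the spin and any apparatus. Mixed states are included by purification. We write $|\cdot|$ for the norm in that space, $\|\cdot\|$ for the full norm, and $\|\cdot\|_S$ for the norm of the part in $S$.

For $z>0$ both states obey the same Schr\"odinger or Dirac equation, with
\begin{equation}
H=\tfrac12m\hat v^2+V(z,t)\qquad\text{or}\qquad H=-i\hbar c\alpha\partial_z+mc^2\beta+V(z,t).
\end{equation}
Here $\hat v=(-i\hbar\partial_z-e\mathcal A_z)/m$, and $\alpha,\beta$ are the usual anticommuting Dirac matrices. The self-adjoint operator $V(z,t)$ contains the transverse kinetic terms, the external fields and the coupling to the detector. About $A$ we assume only that both states stay normalized and are continuous in time. Walls may move there, and pinholes may open or close, in any manner.

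Every fixed linear combination $\xi$ of $\psi_0$ and $\psi_1$ solves the wave equation for $z>0$. Its current is $J[\xi]={\rm Re}\,\xi^\dagger\hat v\xi$ or $c\,\xi^\dagger\alpha\xi$. Integration by parts gives
\begin{equation}
\frac{d}{dt}\int f|\xi|^2dz=\int\big(\partial_tf\,|\xi|^2+\partial_zf\,J[\xi]\big)dz \label{cont}
\end{equation}
for every Lipschitz weight $f(z,t)$ that vanishes in $A$ and is independent of $z$ in $S$. We consider solutions for which this local conservation law holds in time-integrated form.

The size of the response at time $T$ is the contrast
\begin{equation}
D=\sup_{0\le M\le1_S}\big|\langle\psi_1(T)|M|\psi_1(T)\rangle-\langle\psi_0(T)|M|\psi_0(T)\rangle\big|,
\end{equation}
where $1_S$ projects on $S$. This is the largest change in the probability of any detection event. It includes earlier detections by a screen that keeps the particle. We say that a response of contrast $D$ has traveled with speed $v=L/T$.

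To describe the motion of the particle, choose any reference velocity $0\le u<v$. For the Schr\"odinger equation put
\begin{equation}
k[\xi]=|(\hat v-u)\xi|^2,\qquad\Lambda(w)=(w-u)^2 .
\end{equation}
For the Dirac equation, finite propagation speed gives $D=0$ when $v>c$ \cite{Thaller}. In that case we therefore take $v<c$, write each velocity as $w=c\sin\theta_w$ with $|\theta_w|\le\pi/2$, and put
\begin{equation}
k[\xi]=2c^2\xi^\dagger(1-\alpha\sin\theta_u-\beta\cos\theta_u)\xi,\qquad
\Lambda(w)=4c^2\sin^2\frac{\theta_w-\theta_u}{2}.
\end{equation}
In both cases $k$ is a nonnegative quadratic form. It equals $\Lambda(w)|\xi|^2$ for a positive-energy plane wave moving along $z$ with velocity $w$. Define
\begin{equation}
\sigma^2=\max_{j=0,1}\frac1T\int_0^T\!dt\int_0^L\!k[\psi_j]\,dz,\qquad q=\frac{\sigma^2}{\Lambda(v)} . \label{q}
\end{equation}
If the mean kinetic energy of a Schr\"odinger particle never exceeds $\frac12mv_{\rm rms}^2$, then $u=0$ gives $\sigma\le v_{\rm rms}$. For a beam one takes $u=v_0$, and $\sigma$ measures its velocity spread in the gap.

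Let $F(q)=2\sqrt{q(1-q)}$ for $q\le1/2$, and $F(q)=1$ otherwise. Our result is the following.

\medskip\noindent\textbf{Theorem.}
\textit{(a) For both equations, $D\le F(q)$ if $q\le1/3$, and $D\le(1+q)/\sqrt2$ for every $q$.}

\textit{(b) For the Schr\"odinger equation and every $q$,}
\begin{equation}
D\le F(q+\delta),\qquad\delta=\min\Big\{\frac1{128},\,2\sqrt\varepsilon\Big\},\qquad\varepsilon=\frac{\hbar T}{m(L-uT)^2}.
\end{equation}

\textit{(c) Fix $L,T,u$, $0<q_0\le1/2$ and $\eta>0$. For either equation and all sufficiently small $\hbar/m$, a change of the boundary condition of a free particle on a half-line achieves $q\le q_0+\eta$ and $D\ge F(q_0)-\eta$.}

\textit{(d) For a classical particle the sharp bound is $D\le\min\{q,1\}$.}
\medskip

Since $F(\sin^2\vartheta)=\sin2\vartheta$ for $0\le\vartheta\le\pi/4$, part (a) says that a response of contrast $D\le F(1/3)=2\sqrt2/3$ requires $q\ge s_D^2$, where $s_D=\sin(\frac12\arcsin D)$. That is,
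\begin{equation}
v\le u+\frac{\sigma}{s_D}\quad\text{(Schr\"odinger)},\qquad
\sin\frac{\theta_v-\theta_u}{2}\le\frac{\sigma}{2c\,s_D}\quad\text{(Dirac)}. \label{speed}
\end{equation}
For larger $D$, parts (a) and (b) give $q\ge\max\{1/3,s_D^2-\delta\}$ in the Schr\"odinger case. The first formula then holds with $\sigma$ multiplied by $\sqrt{1+3\delta}$. This factor is below $1.012$ and tends to $1$ as $\varepsilon\to0$.

Thus the maximal speed depends on the contrast that is asked for. A weak response can travel at about $2v_{\rm rms}/D$, compared with $v_{\rm rms}/\sqrt D$ classically. For a response of full contrast, which transmits a bit without error, the optimal short-wavelength speed is $\sqrt2\,v_{\rm rms}$. At no wavelength can it exceed $\sqrt{128/63}\,v_{\rm rms}<1.43\,v_{\rm rms}$.

\section{Derivation of the limit}

Write
\begin{equation}
\chi=\tfrac12(\psi_1+\psi_0),\quad\phi=\tfrac12(\psi_1-\psi_0),\quad N=|\chi|^2+|\phi|^2,\quad Y=2\,{\rm Re}\,\chi^\dagger\phi .
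\end{equation}
Then $\phi(0)=0$, and normalization gives $\int N\,dz=1$ and $\int Y\,dz=0$ at all times. For $0<C<1$ let $\zeta=\phi+C\chi$ and $b=1-C^2$, so that
\begin{equation}
\|\zeta\|^2=C^2+b\|\phi\|^2. \label{norm}
\end{equation}
For $0\le M\le1_S$,
\[
\langle\psi_1|M|\psi_1\rangle-\langle\psi_0|M|\psi_0\rangle
=\frac{\langle\zeta|M|\zeta\rangle-\langle\phi-C\chi|M|\phi-C\chi\rangle}{C}\le\frac{\|\zeta\|_S^2}{C}.
\]
Our assumptions are symmetric in the labels $0$ and $1$. Therefore a general bound of the form
\begin{equation}
\|\zeta(T)\|_S^2\le C^2+b\,q' \label{goal}
\end{equation}
implies $D\le C(1-q')+q'/C$. For $0<q'<1/2$ the right side equals $F(q')$ at $C^2=q'/(1-q')$, and the case $q'=0$ follows by letting $C\to0$. Hence (a) follows from Eq.~(\ref{goal}) with $q'=q$ for $C^2\le1/2$. Then (b) follows from Eq.~(\ref{goal}) with $q'=q+\delta$ for $C^2>1/2$ and $q\le1/2$.

\medskip\noindent\textit{Joining two waves at the boundary.}
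For $0\le g<1$ define
\[
\xi_+=\phi+g\chi,\qquad\xi_-=\sqrt{1-g^2}\,\chi .
\]
Every quadratic form $Q$ satisfies
\begin{equation}
Q[\xi_+]+Q[\xi_-]=\frac{1+g}2\,Q[\psi_1]+\frac{1-g}2\,Q[\psi_0]. \label{split}
\end{equation}
So the two waves have total weight one, and the time average of $\int_0^L(k[\xi_+]+k[\xi_-])dz$ is at most $\sigma^2$. Each wave is conserved outside $A$, and the boundary can only pass weight from one to the other.

We place $\xi_+$ on the positive half of an auxiliary axis $X$, and $\xi_-$ on the negative half. Let $\bar z$ be the point of $[0,L]$ nearest to $z$. For a Lipschitz function $f(X,t)$ put
\[
I=\sum_\pm\int f(\pm\bar z,t)\,|\xi_\pm|^2dz .
\]
Apply Eq.~(\ref{cont}) to $f(\pm\bar z,t)-f(0,t)$, and use the total weight for the remaining term $f(0,t)$. This gives
\begin{equation}
\frac{dI}{dt}=\sum_\pm\Big[\int(\partial_tf)(\pm\bar z,t)\,|\xi_\pm|^2dz\pm\int_0^L(\partial_Xf)(\pm z,t)\,J[\xi_\pm]\,dz\Big]. \label{dI}
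\end{equation}
The unknown action of the boundary has dropped out.

\medskip\noindent\textit{Proof of (a).}
There is a velocity $u_0\in(0,v)$ such that
\begin{equation}
|J[\xi]|\le u_0|\xi|^2+\frac{v-u_0}{\Lambda(v)}\,k[\xi]. \label{cur}
\end{equation}
For the Schr\"odinger equation take $u_0=(u+v)/2$, and use
\[
|J|\le u|\xi|^2+|\xi|\sqrt k,\qquad 2|\xi|\sqrt k\le(v-u)|\xi|^2+k/(v-u).
\]
For the Dirac equation let $|\xi|=1$. Since $(\pm\alpha\sin\theta_v+\beta\cos\theta_v)^2=1$, we have $\xi^\dagger\beta\xi\le(1-|J|\sin\theta_v/c)/\cos\theta_v$. Hence
\[
\frac{k}{2c^2}\ge1-\frac{|J|}c\sin\theta_u-\frac{\cos\theta_u}{\cos\theta_v}\Big(1-\frac{|J|}c\sin\theta_v\Big).
\]
The right side is affine in $|J|$. It is negative at $|J|=0$ and equals $\Lambda(v)/2c^2$ at $|J|=v$. Taking its zero as $u_0$ proves Eq.~(\ref{cur}).

Now let $g=C\le1/\sqrt2$, so that $\xi_+=\zeta$. Write $[x]_0^1=\min\{1,\max\{0,x\}\}$, and use the moving ramp
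\[
f(X,t)=\Big[1-b\,\frac{L-X-u_0(T-t)}{(v-u_0)T}\Big]_0^1 .
\]
It satisfies $\partial_tf=-u_0\partial_Xf$ and $0\le\partial_Xf\le b/[(v-u_0)T]$. Equations (\ref{split})--(\ref{cur}) give $I(T)-I(0)\le bq$. Also $I(T)\ge\|\zeta(T)\|_S^2$, because $f\ge0$ and $f(L,T)=1$.

Since $\phi(0)=0$, the quantity $I(0)$ is the average over the initial position distribution of
\[
C^2[C^2+x]_0^1+(1-C^2)[C^2-x]_0^1,\qquad x=\frac{b\bar z}{(v-u_0)T}\ge0 .
\]
If $x\le C^2$, this is at most $C^2+(2C^2-1)x\le C^2$. If $x>C^2$, the second term vanishes and the first is at most $C^2$. Thus $I(0)\le C^2$, which proves Eq.~(\ref{goal}) with $q'=q$.

\medskip\noindent\textit{Proof of (b) with $\delta=1/128$.}
Let $C^2>1/2$ and $\ell=L-uT$. Introduce
\begin{equation}
\tau=t/T,\qquad r=\Big[\frac{z-ut}{\ell}\Big]_0^1,\qquad\hat w=\frac T\ell(\hat v-u). \label{mov}
\end{equation}
The strip $0<r<1$ stays inside the gap, while $r=0$ in $A$ and $r=1$ in $S$. For weights depending on $(r,\tau)$, the current in Eqs.~(\ref{cont}) and (\ref{dI}) becomes ${\rm Re}\,\xi^\dagger\hat w\xi$, and it contributes only in the strip. The integral of $K=\sum_\pm|\hat w\xi_\pm|^2$ over the strip and over $\tau$ is at most $q$.

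Take $g=1/\sqrt2$ and the weights $f(\pm r,\tau)$, with
\[
f(X,\tau)=\begin{cases}(1+X)^2/(1+\tau),&-1\le X\le\tau,\\ 2-(1-X)^2/(1-\tau),&\tau<X\le1.\end{cases}
\]
This function is Lipschitz and solves $\partial_\tau f+(\partial_Xf)^2/4=0$. Since
\[
|\partial_Xf\;{\rm Re}\,\xi^\dagger\hat w\xi|\le\tfrac14(\partial_Xf)^2|\xi|^2+|\hat w\xi|^2,
\]
the quantity $I$ grows by at most $q$. It starts at $1$, because $f(r,0)+f(-r,0)=2$. At the final time we therefore have
\[
\int E\,dz\le1+q,\qquad E=\tfrac12(1+r)^2|\phi+g\chi|^2+\tfrac14(1-r)^2|\chi|^2 .
\]
Put $G=|\zeta|^2+b(E-2|\phi+g\chi|^2)$. Then $G=|\zeta|^2$ in $S$. From Eq.~(\ref{norm}) and $2\|\phi+g\chi\|^2=1+\|\phi\|^2$ we obtain $\int G\,dz\le C^2+bq$.

It remains to show that $G+b\delta|\psi_0|^2\ge0$ pointwise. Set $\rho=1-r$, $a=2\rho-\rho^2/2$ and $d=C-g$. Then
\[
G+b\delta|\psi_0|^2=|\zeta|^2-ab|\zeta-d\chi|^2+\tfrac14b\rho^2|\chi|^2+b\delta|(1+C)\chi-\zeta|^2 .
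\]
Since $a\le3/2$, we have $1-ab\ge(3C^2-1)/2\ge b/2$. Drop the term $b\delta|\zeta|^2$ and minimize over $\zeta$. The result is $b|\chi|^2$ times
\begin{align*}
\frac{\rho^2}4-ad^2+\delta(1+C)^2-\frac{b\,[ad-\delta(1+C)]^2}{1-ab}
&\ge\frac{\rho^2}4-\frac{ad^2}{1-ab}+\delta(1-2\delta)(1+C)^2\\
&\ge\delta(1-2\delta)(1+C)^2-\frac{16d^4}{(3C^2-1)^2}.
\end{align*}
The first step uses $[ad-\delta(1+C)]^2\le a^2d^2+\delta^2(1+C)^2$. The second uses $a\le2\rho$ and minimizes over $\rho$.

The function $4d^2/[(3C^2-1)(1+C)]$ increases on $g<C\le1$, since its logarithmic derivative is
\[
\frac2{C-g}-\frac1{C-1/\sqrt3}-\frac1{C+1/\sqrt3}-\frac1{1+C}>\frac1{C-g}-2>0 .
\]
Its square is thus at most $(1-1/\sqrt2)^4<0.0074$, whereas $\delta(1-2\delta)>0.0076$. This proves the positivity. Using it only outside $S$, we get
\begin{equation}
\|\zeta\|_S^2\le C^2+b\Big(q+\frac{1-\|\psi_0\|_S^2}{128}\Big), \label{fine}
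\end{equation}
which implies Eq.~(\ref{goal}) with $q'=q+1/128$.

\medskip\noindent\textit{Proof of (b) with $\delta=2\sqrt\varepsilon$.}
We may suppose that $x=\sqrt\varepsilon\le1/256$, $q\le1/2$ and $C^2>1/2$. In Eq.~(\ref{mov}) replace $\ell$ by $\ell'=(1-x)\ell$ and $z$ by $z-y$, where $0\le y\le x\ell$. The strip still lies in the gap, and the integral of $K$ is now at most $q/(1-x)^2$. Choose $g=(1+2C)/(2+2C)\le3/4$, and define
\[
U=\begin{cases}(2r-\tau)(N+gY)-r|\chi|^2,&r\le\tau,\\ (2r-\tau)|\phi|^2+grY,&r\ge\tau.\end{cases}
\]
The coefficients of $U+\tau(N+gY)$ are Lipschitz and vanish in $A$. Also $\int(N+gY)dz=1$ and $2Y=|\psi_1|^2-|\psi_0|^2$. So Eq.~(\ref{cont}) applies term by term and gives $d(\int U\,dz)/d\tau=\int R\,dz$.

Outside the strip, $R=\partial_\tau U$ at fixed $\chi,\phi$, which is $-(N+gY)$ or $-|\phi|^2$ and hence nonpositive. For $0<r<\tau$, completing squares and using $1-g^2\ge1/4$ gives
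\[
K-R=|(\hat w-1)\xi_+|^2+(1-g^2)|(\hat w-1)\chi|^2+{\rm Re}\,\chi^\dagger\hat w\chi\ge\tfrac14|(\hat w+1)\chi|^2\ge0 .
\]
For $\tau<r<1$,
\[
K-R=|(\hat w-1)\phi+g\hat w\chi|^2+(1-g^2)|\hat w\chi|^2-g\,{\rm Re}\,(\chi^\dagger\hat w\phi-\phi^\dagger\hat w\chi).
\]
The last real part is the total derivative $(\hbar T/m\ell')\,\partial_z{\rm Im}\,\chi^\dagger\phi$. Since $U=0$ initially, at the final time
\[
\int U\,dz\le\frac q{(1-x)^2}+\frac{g\hbar T}{m\ell'}\int_0^1\Big[{\rm Im}\,\chi^\dagger\phi\Big]_{z=ut+y+\tau\ell'}^{z=ut+y+\ell'}\,d\tau .
\]
Now average over $y$. Because $\int|\chi||\phi|\,dz\le1/2$, each endpoint has average modulus at most $1/(2x\ell)$. The average of $\int U\,dz$ is therefore at most
\begin{equation}
\frac q{(1-x)^2}+\frac{3x}{4(1-x)}\le q+\frac{7x}{4(1-x)^2}\le q+2\sqrt\varepsilon . \label{avg}
\end{equation}

Finally, at $\tau=1$ put $G=|\zeta|^2+b(U-|\phi|^2-gY)$. By Eq.~(\ref{norm}), $\int G\,dz=C^2+b\int U\,dz$. Substituting $2bg=1+C-2C^2$ gives
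\[
G=r|\zeta|^2+(1-r)(2C^2-1)|\psi_1|^2 .
\]
So $\|\zeta\|_S^2\le\int G\,dz$ for every $y$. Averaging and using Eq.~(\ref{avg}) completes the proof of (b).

\medskip\noindent\textit{Proof of (d).}
For a classical particle, replace $\int_0^Lk\,dz$ in Eq.~(\ref{q}) by the ensemble average of $\Lambda(\dot z)$, counted only while the particle is in the gap. Run both choices with the same initial data, and with the same noise outside $A$. The trajectories coincide until they enter $A$. Hence $D$ is at most the larger of the two probabilities of visiting $A$ and then reaching $S$ by time $T$.

For a plane wave, Eq.~(\ref{cur}) reads $|w|\le u_0+(v-u_0)\Lambda(w)/\Lambda(v)$. Integrating this along a trajectory that crosses the gap gives $\int\Lambda(\dot z)dt\ge T\Lambda(v)$. By Markov's inequality, such trajectories have probability at most $q$.

For equality when $q\le1$, start the particle at $z=0$ with probability $q$, and either hold it or release it with velocity $v$. In the remaining cases let it rest inside $S$.

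\section{The experimental scheme}

We now construct the scheme that proves (c). A free particle moves on the half-line $z>0$, in a superposition of two packets. A reference packet rests in $S$. A probe packet is about to hit the wall at $z=0$ with a speed $w$ slightly larger than $v$ (and below $c$ in the Dirac case).

At $t=0$ the wall either keeps the Dirichlet condition $\psi=0$ or switches to the Neumann condition $\partial_z\psi=0$. For the Dirac equation, the two reflecting conditions are $\beta\psi=-\psi$ and $\beta\psi=\psi$. The probe returns with a sign that depends on the choice, and the detector recombines it with the reference.

Explicitly, take smooth, normalized, compactly supported envelopes $h_{\rm r}$ and $h_{\rm p}$. Their supports lie in $(L,\infty)$ and $(0,d_0)$ respectively, where $d_0<\min\{L,wT-L\}$. Let $p$ be the momentum belonging to $w$. Let $e_p$ be $1$ in the Schr\"odinger case, and the normalized positive-energy spinor in the Dirac case. The initial state is
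\begin{equation}
\Psi=\sqrt{1-q_0}\,h_{\rm r}(z)\,e_0+\sqrt{q_0}\,h_{\rm p}(z)\,e^{-ipz/\hbar}e_{-p}.
\end{equation}
Let $\Psi(t)$ be its free evolution on the whole line. The parity operator, $\mathcal P\Psi(z)=\Psi(-z)$ or $\beta\Psi(-z)$, commutes with this evolution. The exact solutions for the two boundary conditions are therefore
\begin{equation}
\psi_{1,0}(t)=\big(\Psi(t)\pm\mathcal P\Psi(t)\big)\big|_{z>0},
\end{equation}
and they agree at $t=0$.

Let $\hbar\to0$ with everything else fixed. A packet $h(z)e^{ipz/\hbar}e_p$ contains the momenta $p+\hbar\kappa$, with a fixed distribution of $\kappa$. For each $\kappa$ we have $e_{p+\hbar\kappa}\to e_p$, and the energy satisfies $[\mathcal E(p+\hbar\kappa)-\mathcal E(p)]/\hbar\to w\kappa$. By dominated convergence, each packet translates rigidly at its group velocity, up to a phase and an error that vanishes in norm uniformly for $t\le T$. In the Schr\"odinger case, $\hat v$ acts on each packet as multiplication by its group velocity, up to $O(\hbar)$ in norm. In the Dirac case the form $k$ is bounded. In both cases the limit of $\sigma$ can thus be bounded using the rigid packets.

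The reference stays outside the gap. After the time $d_0/w$, only the reflected probe can be in the gap. Therefore
\[
\limsup_{\hbar\to0}\sigma^2\le q_0\Lambda(w)+O(d_0).
\]
Choosing $w$ close to $v$, and then $d_0$ and $\hbar$ small, gives $q\le q_0+\eta$.

At time $T$ both packets are in $S$, and
\[
\psi_{1,0}(T)=\sqrt{1-q_0}\,|{\rm r}\rangle\pm\sqrt{q_0}\,|{\rm p}\rangle+o(1).
\]
The unit vectors $|{\rm r}\rangle$ and $|{\rm p}\rangle$ are supported in $S$, and their overlap vanishes by the Riemann--Lebesgue lemma. Let $M$ project on their normalized sum, which is one output of a balanced beam splitter. The two detection probabilities tend to
\begin{equation}
P_{1,0}=\tfrac12\pm\sqrt{q_0(1-q_0)} .
\end{equation}
Their difference is $F(q_0)$, which proves (c).

Nothing in this scheme outruns the probe. The gain arises because the energy is proportional to the probability of the probe, whereas the interference signal is proportional to its amplitude. The theorem shows that repeated round trips and optical elements in the gap cannot improve on this single reflection when $q\le1/3$. For a Schr\"odinger particle of short wavelength they cannot do so at any $q$.

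\section{Feasibility and discussions}

In practice, the sign of the reflected probe can be reversed by withdrawing a hard wall through a quarter of the de Broglie wavelength. Guided-atom interferometers with Bragg beam splitters \cite{Wang,Garcia} provide the other elements. The following figures are design estimates.

For $^{87}$Rb, a two-photon Bragg pulse gives $w=11.8$~mm/s, so a light-sheet wall has to move by about $0.1~\mu$m. With $L=0.5$~mm and packets $20~\mu$m long, we have $T\approx44$~ms and $\varepsilon\approx10^{-4}$ for $u=0$. A probe weight $q_0=0.04$ gives $q\approx0.043$ and an ideal contrast $D\approx0.39$. The response then travels almost five times faster than $v_{\rm rms}$. It exceeds the classical bound (d) as long as more than about $11\%$ of the ideal contrast survives.

Next consider the two-wheel experiment of Ref.~\cite{He}, whose electrons have $v_0=c/2$. We count the front wheel as part of $A$, and the rear wheel and the screen as part of $S$. Take $u=v_0$ in the Dirac formula of Eq.~(\ref{speed}). A response with $D=0.1$ traveling at nearly $c$ would need $\sigma\gtrsim0.05c$. Suppose instead that an electron pulse has $\sigma=10^{-4}c$, including any spread caused by the wheels. Then such a response can exceed $v_0$ by less than $0.4\%$.

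The difference between the two states cannot lag far behind the beam either. For both equations, $|J[\phi]-u|\phi|^2|\le|\phi|\sqrt{k[\phi]}$. (For a unit Dirac spinor this follows from $\langle\alpha\rangle^2+\langle\beta\rangle^2\le1$.) By Eq.~(\ref{cont}), for a window $h(z-ut)$ that stays in the gap, $\int h|\phi|^2dz$ changes by at most $\sigma T\max|h'|$. Quantum mechanics therefore predicts $v=v_0$ in the limit of a narrow velocity distribution. The prediction is shared by every interpretation that reproduces the Born rule, including the pilot-wave theory in quantum equilibrium.

The theorem also gives the size of the superluminal signals of the nonrelativistic theory \cite{He,MMW}. Part (a) implies $D\le2\sqrt q$ for every $q$. For $T\le L/c$ this gives
\begin{equation}
D\le2v_{\rm rms}/c
\end{equation}
for any motion of the wall, and by (c) the constant $2$ is optimal.

Both of those works accumulate the signal over many particles, and this can be bounded too. Let $a_j^2=1-\|\psi_j\|_S^2$, with the labels chosen so that $a_0\ge a_1$, and put $B=\|\psi_1-\psi_0\|_S^2+(a_0-a_1)^2$. The two states available to the detector, with absence of the particle counted as one outcome, have fidelity at least $1-B/2$. For $\lambda=(1+C)/(1-C)$, direct expansion gives
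\[
\frac4b\big(\|\zeta\|_S^2-C^2\big)=2-2\,{\rm Re}\,\langle\psi_0|1_S|\psi_1\rangle-\lambda a_1^2-a_0^2/\lambda .
\]
This equals $B$ at $\lambda=a_0/a_1$, with degenerate cases understood as limits. If $C^2\le1/2$, Eq.~(\ref{goal}) gives $B\le4q$. Otherwise $a_1<(3-2\sqrt2)a_0$, so $a_0^2\le3B/2$, and Eq.~(\ref{fine}) gives $B\le4q+3B/64$. In either case $B\le4.2\,q$. Fidelity is multiplicative, and the trace distance is at most $(1-\text{fidelity}^2)^{1/2}$. Hence any joint measurement on $n$ independent copies of a Schr\"odinger particle has contrast at most $\sqrt{4.2\,nq}$. A reliable signal ahead of light thus needs at least of order $(c/v_{\rm rms})^2$ particles even in the nonrelativistic theory. The Dirac equation allows none.

Two questions remain open. We have not shown that $\delta$ can be removed at finite wavelength for $D>2\sqrt2/3$. For the Dirac equation in that range, we have only the upper bound in (a) and the lower bound in (c). Outside that range, Eq.~(\ref{speed}) is the sharp limit for both equations.

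\end{document}
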